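# Rigidity of rotation number quantization for Josephson-type equations on the 2-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v$ and $f$ be real-analytic periodic functions, and consider the equations $\dot x=v(x)+A+Bf(t)$. If $v$ is a sinusoid, phase-lock areas occur only for a discrete set of rotation numbers. We prove a strong converse for the drive $f=\cos t$: if a single rational number has no phase-lock area, then $v$ is a sinusoid. Glutsyuk and Rybnikov obtained all rational phase-lock areas for a drive chosen in terms of $v$. We also show that for every non-constant drive, either $v$ is a sinusoid or the phase-lock areas are dense in the parameter plane.

## 1 Introduction

Let $v,f:\mathbb R\to\mathbb R$ be real-analytic and $2\pi$-periodic. Consider the family of equations on the 2-torus
$$\dot x=v(x)+A+Bf(t),\qquad (A,B)\in\mathbb R^2. \tag{1.1}$$
Its *rotation number* $\rho(A,B)=\lim_{t\to\infty}x(t)/t$ does not depend on the solution. It is continuous, and non-decreasing in $A$. The family models an overdamped Josephson junction with current-phase relation $v$ and *drive* $f$. The intervals on which $\rho(\cdot,B)$ is constant are the *Shapiro steps*. A drive of any other period reduces to (1.1) by rescaling time.

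**Definition 1.1.** A number $r$ is *locked* if $\rho^{-1}(r)$ has non-empty interior. This level set is then called a *phase-lock area*. The function $v$ is a *sinusoid* if $v(x)=a\cos mx+b\sin mx+c$ for some integer $m\ge1$.

For a sinusoid, (1.1) is a Riccati equation for $e^{imx}$, and every locked number lies in $\frac1m\mathbb Z$. This is the *quantization effect* of Buchstaber, Karpov and Tertychniy [3]; see also [5] and, in the physics literature, [9].

Glutsyuk and Rybnikov [4] studied the converse. They proved that for every $v$ which is not a sinusoid, there exists an analytic drive for which all rational numbers are locked. Their drive depends on $v$. To our knowledge, the converse has remained open for a prescribed drive, including the harmonic drive $\cos t$ of the physical model.

Call $f$ *unimodal* if $f$ minus its mean has exactly two zeros per period, both simple.

**Theorem 1.2.** *Let $f$ be unimodal, for instance $f=\cos t$. If $v$ is not a sinusoid, then every rational number is locked.*

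No smallness or genericity of $v$ is assumed. Our second result shows that no other drive produces new cases of quantization, even in a small range of rotation numbers.

**Theorem 1.3.** *Let $f$ be non-constant. If $v$ is not a sinusoid, then the locked numbers are dense in $\mathbb R$.*

**Corollary 1.4.** *Let $f$ be non-constant, and assume that $v$ is not a sinusoid. Then for all $B$ outside a countable set, $\rho(\cdot,B)$ is a devil's staircase, that is, it is locally constant on an open dense set. The interiors of the phase-lock areas are dense in $\mathbb R^2$.*

**Remark 1.5.** The proofs let $B\to\infty$. The first-order term is the usual Bessel approximation of the steps, which Klimenko and Romaskevich [6] justified for the sinusoid. We need terms of arbitrarily high order. We count the harmonics required to reach a resonance as Arnold does in [1]. We obtain vanishing moments and study them through singularities of an integral transform, as is done in the center problem for Abel equations [2, 8]. In our case the singularities are logarithmic, and this prevents their cancellation.

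Sections 2 and 3 derive necessary conditions for a rational number to be unlocked. Theorem 1.2 is proved in Section 4. The other results are proved in Section 5, which ends with a question.

## 2 Unlocked rotation numbers at large amplitude

In this section we collect the analytic tools. After an affine change of parameters, $v$ and $f$ have mean zero. Write $v=\sum v_ke^{ikx}$, and call $k$ a *harmonic* if $v_k\ne0$. Fix $r=p/q$, not necessarily in lowest terms, and put $T=2\pi q$.

**Proposition 2.1.** *If $r$ is not locked, then for every $B$ there is $A$ such that all solutions of (1.1) satisfy $x(T)=x(0)+2\pi p$. If $r$ is locked, then for $B$ outside a discrete set, $\{A:\rho(A,B)=r\}$ is a non-degenerate interval, whose interior points lie in the interior of $\rho^{-1}(r)$.*

*Proof.* The value $x(T)$ is analytic in $(x(0),A,B)$. It has positive derivative in $A$ and tends to $\pm\infty$ with $A$. So the condition $x(T)=x(0)+2\pi p$ defines an analytic function $A=\alpha(x(0),B)$. By Poincaré's theory,
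$$\rho^{-1}(r)=\{\min_x\alpha(x,B)\le A\le\max_x\alpha(x,B)\}.$$
Thus $r$ is locked exactly when $\alpha(x,\cdot)\not\equiv\alpha(x',\cdot)$ for some $x,x'$. In that case these two analytic functions agree only on a discrete set. ∎

Let $f$ be non-constant, with the time origin chosen so that $f(0)\neq0$. Let $F$ be a primitive of $f$. Let $\nu-1\geq1$ be the largest multiplicity of a zero of $f$, and let $Z\subset\mathbb R$ be the set of zeros of this multiplicity. We normalize $\max_ZF=0$. For $s\in Z$, write $F(t)=F(s)+g_s(t-s)^\nu+\cdots$. Put
$$\varepsilon=B^{-1/\nu},\qquad \Phi(t)=rt+BF(t),\qquad K_{k,s}=\int_{\mathbb R}e^{ikg_s\xi^\nu}d\xi\quad(k\ne0).$$
Rotating each half-line by $\pm\pi/(2\nu)$ shows that $\operatorname{Re}K_{k,s}>0$. All asymptotics below are for $B\to+\infty$, with $v,f,p,q$ fixed.

Substitute $x=y+\Phi(t)$ and $a=A-r$, and introduce a coupling constant $\kappa$:
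$$\dot y=a+\kappa\,v(y+\Phi(t)). \tag{2.1}$$
If $r$ is not locked, the time-$T$ map of (2.1) is the identity for $\kappa=1$ and some real $a=a_B$.

To integrate by parts we use an approximate inverse of $\Phi'$. For $0<\sigma\le1$ and an interval $I$ of length at most $T$, set
$$w=\sigma\varepsilon Bf,\qquad u=\frac{\sigma\varepsilon\,w}{1+w^2},\qquad \|u\|_I=\sup_I|u|+\int_I\big(|u'|+|1-u\Phi'|\big).$$
With $C$ independent of $\sigma$, we have
$$\|u\|_I\le C\varepsilon\quad\text{and}\quad\int_I|u|\le C\varepsilon^2\log B,\qquad\text{if }\sigma=1; \tag{2.2}$$
$$\|u\|_I\le C\sigma\varepsilon,\qquad\text{if }\operatorname{dist}(I,Z)\ge\sigma^{-3}\varepsilon\text{ and }B\ge B(\sigma). \tag{2.3}$$

Indeed, $f$ is monotone on each side of a zero, and $f'/f$ is bounded away from the zeros. Hence $\sup|u|+\int|u'|\le C\sigma\varepsilon$. Next, $1-u\Phi'=(1+w^2)^{-1}-ru$. At distance $d\ge\varepsilon$ from the zeros of $f$ we have $|w|\ge c\sigma d/\varepsilon$. Integrating gives (2.2). It also gives (2.3), since by dominated convergence a zero outside $Z$ contributes only $o(\varepsilon)$ to $\int(1+w^2)^{-1}$.

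**Proposition 2.2.** *There are $c,\delta>0$ such that, for large $B$, the displacement $D=y(T)-y(0)$ of (2.1) is holomorphic and bounded by $\delta$ on*
$$|\operatorname{Im}y(0)|\le2\delta,\qquad|a|\le c,\qquad|\kappa|\le R:=\frac{c}{\varepsilon\sqrt{\log B}}.$$
*Moreover, if $r$ is not locked, then $a_B=O(\varepsilon)$.*

*Proof.* Let $\tilde v$ be a periodic primitive of $v$. Choose $\delta$ so that it is holomorphic near $|\operatorname{Im}y|\le4\delta$, and take $\sigma=1$. With $v$ and $\tilde v$ evaluated at $y+\Phi$,
$$\frac d{dt}(y-\kappa u\tilde v)=a+\kappa v(1-u\Phi')-\kappa u'\tilde v-\kappa uv(a+\kappa v).$$
By (2.2), as long as the solution stays in the strip,
$$|y(t)-y(0)-at|\le C\big(|\kappa|\varepsilon+|\kappa|(|a|+|\kappa|)\varepsilon^2\log B\big).$$
For small $c$ this keeps $|y(t)-y(0)|\le\delta$ on $[0,T]$. For a real periodic solution with $\kappa=1$, the same inequality gives $a_B=O(\varepsilon)$. ∎

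Since $D=aT$ for $\kappa=0$, Cauchy's estimates show that for unlocked $r$, uniformly in real $y$,
$$0=a_BT+\int_0^Tv(y+\Phi)\,dt+\int_0^Tv'(y+\Phi(t))\int_0^tv(y+\Phi(s))\,ds\,dt+O\big(|a_B|R^{-1}+R^{-3}\big). \tag{2.4}$$
The double integral is $O(R^{-2})$. Note that $R^{-n-1}=o(\varepsilon^n)$ for every $n$. Taking Fourier coefficients in $y$, we get
$$\int_0^{2\pi}e^{ik\Phi}dt=o(\varepsilon)\qquad\text{for every harmonic $k$ with }kr\in\mathbb Z. \tag{2.5}$$

For an integer $m$ with $\lambda=e^{2\pi imr}\ne1$, define
$$G_m(t)=\frac1{\lambda-1}\int_t^{t+2\pi}e^{im\Phi}.$$
Then $G_m'=e^{im\Phi}$ and $G_m(t+2\pi)=\lambda G_m(t)$.

**Proposition 2.3.** *Let $n\ge0$, and let $k$ be an integer with $k+jm\ne0$ for $0\le j\le n$. Then*
$$\varepsilon^{-n-1}\int_0^{2\pi}e^{ik\Phi}G_m^n\,dt=\sum_{s\in Z\cap(0,2\pi)}e^{ik\Phi(s)}\int_{\mathbb R}e^{ikg_s\xi^\nu}\Big(b_s+e^{im\Phi(s)}\int_{-\infty}^\xi e^{img_s\zeta^\nu}d\zeta\Big)^nd\xi+o(1), \tag{2.6}$$
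*where*
$$b_s=\frac1{\lambda-1}\sum_{s'\in Z\cap[s,s+2\pi)}e^{im\Phi(s')}K_{m,s'}.$$
*For fixed $n$, the left side of (2.6) is bounded uniformly in $k$, $m$ and large $B$.*

*Proof.* We use the identity
$$e^{ik\Phi}=\frac{(ue^{ik\Phi})'}{ik}+\Big(1-u\Phi'-\frac{u'}{ik}\Big)e^{ik\Phi}.$$
Together with (2.2) it gives $|G_m|\le C\varepsilon$. For $J(k,j,n)=\int_Ie^{ik\Phi}u^jG_m^n$, integration by parts gives
$$J(k,j,n)=O\big(\|u\|_I^{j+1}\varepsilon^n\big)-\frac n{ik}J(k+m,j+1,n-1).$$
By induction on $n$, whenever $\|u\|_I\le C\varepsilon$,
$$\Big|\int_Ie^{ik\Phi}G_m^n\Big|\le C_n\|u\|_I\,\varepsilon^n.$$
This proves the uniform bound. The same integration by parts, with $1/(\nu g_s\xi^{\nu-1})$ in place of $u$, shows that each improper integral obtained by expanding the $n$-th power in (2.6) converges.

Now fix $\sigma$. By (2.3), the complement of the intervals $|t-s|\le\sigma^{-3}\varepsilon$, $s\in Z$, contributes $O(\sigma)$ to the left side of (2.6). On such an interval put $t=s+\varepsilon\xi$. Uniformly there,
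$$\Phi(t)=\Phi(s)+g_s\xi^\nu+o(1),\qquad \varepsilon^{-1}G_m(t)=b_s'+e^{im\Phi(s)}\int_{-\infty}^\xi e^{img_s\zeta^\nu}d\zeta+o(1),$$
where $b_s'$ does not depend on $\xi$. Splitting the integral that defines $G_m$ in the same way gives $b_s'=b_s+O(\sigma)$. Expand the $n$-th power, let $B\to\infty$, and then let $\sigma\to0$. ∎

The sum in (2.6) is an *exponential polynomial* in $B$, that is, a finite combination of functions $e^{i\xi B}$ with real *frequencies* $\xi$. We extract its coefficients as follows.

**Proposition 2.4.** *Let $Q$ be a uniform limit of exponential polynomials. Let $\varphi(B)=\int e^{i\xi B}d\mathfrak m(\xi)$, where $\mathfrak m$ is a finite complex measure, possibly zero, whose support is compact and omits $\xi_0$. If $\varphi=\varepsilon^n(Q+o(1))$, then the coefficient of $Q$ at the frequency $\xi_0$ is zero.*

*Proof.* Take a Schwartz function $\chi$ whose Fourier transform equals $1$ at $\xi_0$ and vanishes on the support of $\mathfrak m$. Since $\varphi$ is bounded and $\varepsilon^n$ is a power of $B$,
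$$0=\chi*\varphi=\varepsilon^n(\chi*Q+o(1)).$$
So $\chi*Q\to0$. The required coefficient is the mean value of $e^{-i\xi_0B}(\chi*Q)$, hence it is zero. ∎

The last tool rules out cancellations. Let $\beta=l/m\in(0,1)$ be rational. For $\eta\in\mathbb C\setminus(-\infty,0]$ and $X>0$, define, with principal branches,
$$E(x)=\int_x^\infty e^{-\zeta^\nu}d\zeta,\qquad S_\eta(X)=\int_0^\infty\big(X+\eta E(x)\big)^{1-\beta}e^{-\beta x^\nu}dx.$$
Let $\mathcal P$ be the field of convergent Laurent series in $X^{1/m}$ with finite principal part.

**Proposition 2.5.** *Let $\eta_1,\dots,\eta_n$ be distinct, and let $U_j,V_j\in\mathcal P$. If $\sum_j(U_jS_{\eta_j}'+V_jS_{\eta_j})\in\mathcal P$ near $X=0$, then all $U_j$ and $V_j$ vanish.*

*Proof.* Put $S^0_\eta=S_\eta-S_\eta(0)$. For fixed $\eta$ we have $|X+\eta E|\asymp X+E$. So for $0<\operatorname{Re}z<\beta$, Fubini's theorem gives the absolutely convergent Mellin transforms
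$$\int_0^\infty XS_\eta'\,X^{z-2}dX=\eta^{z-\beta}M(z),\qquad\int_0^\infty S^0_\eta\,X^{z-2}dX=\frac{\eta^{z-\beta}M(z)}{1-z},$$
where
$$M(z)=(1-\beta)\frac{\Gamma(z)\Gamma(\beta-z)}{\Gamma(\beta)}\int_0^\infty E(x)^{z-\beta}e^{-\beta x^\nu}dx.$$
Since $E(x)\asymp(1+x)^{1-\nu}e^{-x^\nu}$, we have as $z\downarrow0$
$$M(z)\asymp z^{-1-\gamma},\qquad\gamma=\frac{1+(\nu-1)\beta}{\nu}\in(0,1).$$
In particular, $M$ has no meromorphic extension to $z=0$.

Suppose that a non-trivial relation exists. After multiplication by a power of $X^{1/m}$, it reads
$$\sum_j(a_jXS_{\eta_j}'+b_jS^0_{\eta_j})\in\mathcal P,$$
where $a_j,b_j$ are power series in $X^{1/m}$ that do not all vanish at $0$. Let
$$L=\sum_j\big(a_j(0)XS'_{\eta_j}+b_j(0)S^0_{\eta_j}\big).$$
Near $0$, the function $L$ is an element of $\mathcal P$ plus $O\big(X^{1/m}\sum_j(|XS_{\eta_j}'|+|S^0_{\eta_j}|)\big)$. Near infinity, $L=O(X^{1-\beta})$. Hence $\int_0^\infty LX^{z-2}dX$ extends meromorphically to $-1/m<\operatorname{Re}z<\beta$.

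But this transform equals
$$M(z)\sum_j\Big(a_j(0)+\frac{b_j(0)}{1-z}\Big)\eta_j^{z-\beta}.$$
The sum is meromorphic and not identically zero, because distinct exponentials are linearly independent over the rational functions. So $M$ extends meromorphically to $0$, a contradiction. ∎

## 3 Moment conditions for trigonometric polynomials

In this section $v$ is a trigonometric polynomial which is not a sinusoid. Let $m>l>0$ be its two largest harmonics, and put
$$\beta=l/m,\qquad\lambda=e^{2\pi imr},\qquad\omega=e^{2\pi ilr}.$$
We assume that $r$ is not locked and that $\lambda\ne1$, and we write $G=G_m$. If $\omega$ is not a power of $\lambda$, we also put
$$H_n(t)=\frac1{\omega\lambda^n-1}\int_t^{t+2\pi}e^{il\Phi}G^n,$$
which is a primitive of $e^{il\Phi}G^n$. In a multiset, $m^{[n]}$ denotes $n$ copies of $m$.

**Proposition 3.1.** *There are functions $C_{\mathbf k}(B)$, indexed by the non-empty multisets $\mathbf k=\{k_1,\dots,k_j\}$ of harmonics, with the following properties.*

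1. *For all $N$ and $n$, the sum of $v_{k_1}\cdots v_{k_j}C_{\mathbf k}$ over the multisets with at most $n$ elements and with sum $N$ is $o(\varepsilon^n)$.*
2. *$C_{\mathbf k}$ is the integral of $e^{iB(k_1F(t_1)+\dots+k_jF(t_j))}$ against a finite complex measure independent of $B$.*
3. *If $k\ne m$ and $k+nm\ne0$, then*
$$C_{\{m^{[n]},k\}}=(-im)^n\binom{1-k/m}{n}\int_0^Te^{ik\Phi}G^n\,dt.$$
4. *If $\omega$ is not a power of $\lambda$ and $n\ge1$, then*
$$C_{\{m^{[n]},l,-l\}}=(-im)^{n+1}\sum_{n_1+n_2=n}\binom{1-\beta}{n_1}\binom{1+\beta}{n_2}(2\beta+n_1-n_2)\int_0^TH_{n_1}G^{n_2}e^{-il\Phi}dt.$$

*Proof.* We remove the top harmonic from (2.1) by the substitution
$$y=\theta+\frac im\log\big(1-zG(t)\big),\qquad z=im\kappa v_me^{im\theta}.$$
It is $T$-periodic in $t$. It is close to the identity for $|\kappa|\le R$, since $R\varepsilon\to0$. We have $\partial_\theta y=(1-zG)^{-1}$ and $\partial_ty=\kappa v_me^{im(y+\Phi)}$. So (2.1) becomes
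$$\dot\theta=a(1-zG)+\kappa\sum_{k\ne m}v_kX_k,\qquad X_k=e^{ik(\theta+\Phi)}(1-zG)^{1-k/m}. \tag{3.1}$$

By Proposition 2.2, the time-$T$ displacement $\tilde D(\theta,a,\kappa)$ of (3.1) is holomorphic and uniformly bounded for $|\operatorname{Im}\theta|\le\delta$, $|a|\le c$ and $|\kappa|\le R$. It equals $aT+O(|\kappa|/R)$. By Rouché's theorem, there is $c'>0$ such that for $|\kappa|\le c'R$, its mean in $\theta$ has exactly one zero $a(\kappa)$ in $|a|<c$. This zero is holomorphic in $\kappa$, and $a(1)=a_B$.

Thus $\tilde D(\theta,a(\kappa),\kappa)$ vanishes at $\kappa=1$. By Cauchy's estimates, its Taylor polynomial of degree $n$ in $\kappa$, evaluated at $\kappa=1$, is $O(R^{-n-1})=o(\varepsilon^n)$.

Compute this Taylor series by Picard iteration, solving for $a(\kappa)$ term by term and treating the $v_k$ as independent variables. Each factor $\kappa v_k$ comes with a factor $e^{ik\theta}$ and with one factor $e^{ik\Phi}$ at an integration time; for $k=m$ the latter is inside $G$. The series $a(\kappa)$ contains only monomials whose indices sum to zero. Define $C_{\mathbf k}$ as the coefficient of $\kappa^jv_{k_1}\cdots v_{k_j}e^{i(k_1+\dots+k_j)\theta}$. This gives (1) and (2).

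Now grade the series by its degree in the variables $v_k$ with $k\ne m$. The series $a(\kappa)$ has no term of degree zero, and $\int_0^TG=0$. So up to degree one the displacement is
$$a(\kappa)T+\kappa\sum_{k\ne m}v_k\int_0^TX_k\,dt.$$
The binomial expansion of $X_k$ gives (3).

For (4), keep only the variables $v_m,v_l,v_{-l}$. As $\omega$ is not a power of $\lambda$, we have $\int_0^TX_{\pm l}\,dt=0$. So $a(\kappa)$ starts in degree two, and it contributes only a constant in $\theta$ to that degree. The remaining coefficient of $\kappa^2v_lv_{-l}$ is, after an integration by parts,
$$\int_0^T\big(\Xi\,\partial_\theta X_{-l}-X_{-l}\,\partial_\theta\Xi\big)\,dt,$$
where $\Xi$ is any primitive of $X_l$ in $t$. Taking $\Xi=e^{il\theta}\sum_n\binom{1-\beta}n(-z)^nH_n$ gives (4). ∎

The only multiset with at most $n+1$ elements and sum $nm+l$ is $\{m^{[n]},l\}$. Also $\binom{1-\beta}n\ne0$. Hence (1) and (3) give the moment conditions
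$$\int_0^Te^{il\Phi}G^n\,dt=o(\varepsilon^{n+1})\qquad\text{for all }n\ge0. \tag{3.2}$$

We now compute the coefficient of frequency $0$ in (2.6) for $k=l$. Since $F\le0$ on $Z$, all frequencies are non-positive, and only the points of $Z\cap F^{-1}(0)$ contribute to this coefficient. List them in increasing order as $(t_j)_{j\in\mathbb Z}$, with $0<t_1<\dots<t_d<2\pi$ and $t_{j+d}=t_j+2\pi$. Put
$$c_j=\frac1{\lambda-1}\sum_{j'=j+1}^{j+d}e^{imrt_{j'}}K_{m,t_{j'}}.$$
Then $c_j-c_{j-1}=e^{imrt_j}K_{m,t_j}\ne0$ and $c_{j+d}=\lambda c_j$. Define $\tau_j^\pm$ and $\eta_j^\pm$ by
$$img_{t_j}(\pm\tau_j^\pm)^\nu=-1,\qquad|\arg\tau_j^\pm|=\frac\pi{2\nu},\qquad\eta_j^\pm=\tau_j^\pm e^{imrt_j}.$$

Rotate the two half-lines in (2.6) to $\xi=\pm\tau_j^\pm x$ with $x\ge0$. Jordan's lemma justifies this, and also shows that the inner integral is bounded in the sectors swept out. The coefficient of frequency $0$ becomes
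$$\sum_{j=1}^d\int y^n\,d\mu_j(y), \tag{3.3}$$
where the complex measures $\mu_j$ on $\mathbb C$ are defined by
$$\int\varphi\,d\mu_j=e^{ilrt_j}\int_0^\infty\Big[\tau_j^-\varphi\big(c_{j-1}+\eta_j^-E(x)\big)+\tau_j^+\varphi\big(c_j-\eta_j^+E(x)\big)\Big]e^{-\beta x^\nu}dx. \tag{3.4}$$
The measure $\mu_j$ lives on a path from $c_{j-1}$ to $c_j$ made of two segments, which we call its *legs*.

## 4 Rigidity in the unimodal case

In this section we prove Theorem 1.2. Here $\nu=2$ and $d=1$. Choose the time origin so that the minimum point $t_-$ and the maximum point $t_+$ of $F$ satisfy $0<t_-<t_+<2\pi$. Then $F\le F(t_+)=0$. Put $\Delta=-F(t_-)>0$.

*Proof of Theorem 1.2.* Suppose that $v$ is not a sinusoid and that $r=p/q$ is not locked.

**Claim 4.1.** *No harmonic $k$ satisfies $kr\in\mathbb Z$.*

*Proof of Claim 4.1.* By Proposition 2.3,
$$\varepsilon^{-1}\int_0^{2\pi}e^{ik\Phi}dt=e^{ikrt_+}K_{k,t_+}+e^{ikrt_-}K_{k,t_-}e^{-ik\Delta B}+o(1). \tag{4.1}$$
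This does not tend to zero, so the claim follows from (2.5). ∎

**Claim 4.2.** *The function $v$ is a trigonometric polynomial.*

*Proof of Claim 4.2.* Otherwise there are harmonics $k_1>k_2>0$ that are congruent modulo $q$. Put $N=k_1-k_2$.

By Claim 4.1, $\int_0^Te^{ik\Phi}dt=0$ for every harmonic $k$. So the single integral in (2.4) vanishes, and $a_B=O(R^{-2})$. Hence the $N$-th Fourier coefficient of the double integral is $o(\varepsilon^2)$. In this coefficient we may replace $\int_0^te^{ik\Phi}$ by $G_k$. Integration by parts then gives
$$\sum_{k+k'=N,\ k>k'}(k'-k)\,v_kv_{k'}\int_0^{2\pi}e^{ik'\Phi}G_k\,dt=o(\varepsilon^2),$$
the sum being over pairs of harmonics.

Divide by $\varepsilon^2$ and apply (2.6) to each term. This is allowed by the uniform bound in Proposition 2.3 and the decay of the $v_k$. The pair $(k,k')$ produces only the frequencies $0$, $-k\Delta$, $-k'\Delta$ and $-N\Delta$. So the frequency $k_2\Delta$ comes only from the pair $(k_1,-k_2)$. Its coefficient is
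$$-(k_1+k_2)\,v_{k_1}v_{-k_2}\;e^{-ik_2rt_-}K_{-k_2,t_-}\;\frac{e^{ik_1rt_+}K_{k_1,t_+}}{e^{2\pi ik_1r}-1}\ne0.$$
This contradicts Proposition 2.4. ∎

Section 3 now applies, since $\lambda\ne1$ by Claim 4.1.

**Claim 4.3.** *The number $\omega$ is not a power of $\lambda$.*

*Proof of Claim 4.3.* Otherwise $\omega\lambda^n=1$ for some $n\ge0$. The integrand in (3.2) is then $2\pi$-periodic, so the sum in (2.6) with $k=l$ vanishes identically. Its frequencies have the form $-jm\Delta$ or $-(l+jm)\Delta$ with $j\ge0$. The coefficient of the frequency $-l\Delta$ is $e^{ilrt_-}K_{l,t_-}c_0^n$, which is not zero. ∎

Put $M_n=\int(y/c_0)^n\,d\mu_1(y)$.

**Claim 4.4.** *For every $n\ge1$ with $\lambda^n=1$,*
$$\sum_{n_1+n_2=n}\binom{1-\beta}{n_1}\binom{1+\beta}{n_2}(2\beta+n_1-n_2)\frac{M_{n_1}}{\omega\lambda^{n_1}-1}=0. \tag{4.2}$$

*Proof of Claim 4.4.* Note that $n\ge2$. Call a function of $B$ *low* if it equals $\int e^{i\xi B}d\mathfrak m(\xi)$ for a finite measure with compact support in $(-\infty,l\Delta)$.

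Apply Proposition 3.1(1) to the multisets with sum $nm$ and at most $n+2$ elements. A multiset without negative elements gives a low function, by Proposition 3.1(2). Any other multiset has $n+1$ positive elements and one negative element $-k$. There are three cases.

- If $k<l$, the contribution is again low.
- If $k=m$, the multiset is $\{m^{[n+1]},-m\}$. It contributes nothing, because $\binom2{n+1}=0$.
- If $k=l$, the multiset is $\{m^{[n]},l,-l\}$.

Therefore $C_{\{m^{[n]},l,-l\}}$ is a low function plus $o(\varepsilon^{n+2})$.

The integrands in Proposition 3.1(4) are $2\pi$-periodic, as $\lambda^n=1$. On $[0,2\pi]$ write
$$G(t)=G(0)+\int_0^te^{im\Phi},\qquad H_{n_1}(t)=H_{n_1}(0)+\int_0^te^{il\Phi}G^{n_1}.$$
A term that contains one of these integrals has a positive harmonic at a time $s\in[0,t]$, and the harmonic $-l$ at the time $t$. Its frequency could reach $l\Delta$ only for $s=t_+$ and $t=t_-$, which is impossible. By compactness such a term is low. So, modulo low functions,
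$$\int_0^TH_{n_1}G^{n_2}e^{-il\Phi}dt=q\,H_{n_1}(0)\,G(0)^{n_2}\int_0^{2\pi}e^{-il\Phi}dt.$$

By Proposition 2.3, the right side is $\varepsilon^{n+2}(Q+o(1))$ for an exponential polynomial $Q$. By (3.3) and (4.1), the coefficient of $Q$ at the frequency $l\Delta$ is
$$q\,e^{-ilrt_-}K_{-l,t_-}\,c_0^n\,\frac{M_{n_1}}{\omega\lambda^{n_1}-1}.$$
Proposition 2.4 now gives (4.2). ∎

It remains to show that the relations (4.2) cannot all hold. Let $h\ge2$ be the order of $\lambda$. The measure $\mu_1$ lives on the chord from $c_0$ to $\lambda c_0$. For real $W>1$ and $j\in\mathbb Z/h\mathbb Z$, define
$$\Psi_j(W)=\int\big(W-\lambda^jy/c_0\big)^{1-\beta}d\mu_1(y),\qquad P_j(W)=(W-\lambda^j)^{1+\beta}.$$
Write $[\Psi,P]=\Psi P'-\Psi'P$, and expand
$$\sum_{k=0}^{h-1}\sum_{j=0}^{h-1}\omega^j\,[\Psi_{k+j},P_k]$$
at $W=\infty$. The sum over $k$ kills the coefficient of $W^{1-n}$ unless $\lambda^n=1$. If $\lambda^n=1$, this coefficient is $(-1)^nh(\omega^h-1)$ times the left side of (4.2). So only $n=0$ survives, and
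$$\sum_{k=0}^{h-1}[\Psi_k,U_k]=\mathrm{const}\cdot W,\qquad\text{where }U_k=\sum_{j=0}^{h-1}\omega^jP_{k-j}. \tag{4.3}$$

Put $W=1+X$. Each $U_k$ belongs to $\mathcal P$. By (3.4), modulo functions analytic at $X=0$,
$$\Psi_0=b\,S_\eta,\qquad\Psi_{-1}=b\,S_{\bar\eta},\qquad\text{where }\eta=\frac{1-\lambda}{2E(0)},\quad b=e^{ilrt_+}\tau_1^+\ne0.$$
The other $\Psi_k$ are analytic at $X=0$. Thus (4.3) gives
$$[S_\eta,U_0]+[S_{\bar\eta},U_{-1}]\in\mathcal P.$$

If $\lambda\ne-1$, then $\eta\ne\bar\eta$, and Proposition 2.5 gives $U_0=0$. But $U_0$ is $X^{1+\beta}$ plus an analytic function, so it is not zero.

If $\lambda=-1$, then $\eta=\bar\eta$, and Proposition 2.5 gives
$$0=U_0+U_{-1}=(1+\omega)(P_0+P_1).$$
Hence $\omega=-1=\lambda$, contrary to Claim 4.3. This completes the proof of Theorem 1.2. ∎

## 5 General drives

In this section we prove Theorem 1.3 and Corollary 1.4. Several critical points of $F$ may now have the same value. We choose $r$ so that their contributions cannot cancel.

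*Proof of Theorem 1.3.* Suppose first that $v$ has infinitely many harmonics. Let $N>0$ be one of them. If $p/N$ is not locked, then (2.5) and Propositions 2.3 and 2.4 give
$$\sum_{j=1}^de^{ipt_j}K_{N,t_j}=0.$$
By Vandermonde's determinant, this cannot hold for $d$ consecutive integers $p$. As $N$ can be arbitrarily large, the locked numbers are dense.

Now let $v$ be a trigonometric polynomial, and use the notation of Section 3. The ratios
$$R_j^+=c_j/\eta_j^+,\qquad R_j^-=-c_{j-1}/\eta_j^-$$
are meromorphic functions of $r\in\mathbb C$, and they depend only on $j$ modulo $d$.

**Claim 5.1.** *No $R_j^-$ coincides identically with an $R_k^+$. If $R_j^+\equiv R_k^+$, then $t_j-t_k\in\frac{2\pi}d\mathbb Z$.*

*Proof of Claim 5.1.* For $\operatorname{Im}r<0$ we have the Dirichlet series
$$R_j^+=\frac1{\tau_j^+}\sum_{n\le j}K_{m,t_n}e^{imr(t_n-t_j)},\qquad R_j^-=-\frac1{\tau_j^-}\sum_{n<j}K_{m,t_n}e^{imr(t_n-t_j)}.$$
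All their coefficients are non-zero, and only the first has a constant term. If $R_j^+\equiv R_k^+$, the exponents agree. By periodicity, $t_{n+j-k}-t_n=t_j-t_k$ for all $n$. Applying this $d$ times gives $d(t_j-t_k)=2\pi(j-k)$. ∎

Consider the numbers $r=p/q$ such that $d$ divides $p$, $q$ is coprime to $2m$, $mr\notin\mathbb Z$, and any two of the functions $R_j^\pm$ that agree at $r$ agree identically. The last two conditions exclude a closed discrete set, so these numbers are dense. We show that each of them is locked.

Suppose that such an $r$ is not locked. By (3.2), (3.3) and Proposition 2.4,
$$\sum_{j=1}^{dq}\int y^n\,d\mu_j=0\qquad\text{for all }n\ge0.$$
Choose $1\le k\le dq$ with $|c_k|$ maximal. Then $c_k\ne0$, and for large real $W$,
$$\sum_{j=1}^{dq}\int(W-y/c_k)^{1-\beta}d\mu_j(y)=0. \tag{5.1}$$

**Claim 5.2.** *Each term of (5.1) continues analytically to $W>1$. Modulo a function analytic at $W=1$, the continuation equals the integral over the leg ending at $c_k$, if there is such a leg, and equals zero otherwise.*

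*Proof of Claim 5.2.* Let $\ell$ be the ray $[1,\infty)c_k$. It suffices to arrange that the path of $\mu_j$ meets $\ell$ only at an endpoint equal to $c_k$. For even $\nu$ this already holds, since the path is the segment $[c_{j-1},c_j]$ in the disc $|y|\le|c_k|$.

For odd $\nu$, the legs are the equal sides of a triangle with base $[c_{j-1},c_j]$ and base angles $\pi/(2\nu)$. If $c_k$ is an endpoint of the base, the base makes an obtuse angle with $\ell$. So the triangle meets $\ell$ only at $c_k$.

Otherwise the base is disjoint from $\ell$, and we deform the path. The measure $\mu_j$ is the image of a holomorphic form, integrated along two rays, under the entire function
$$y(\xi)=c_{j-1}+e^{imrt_j}\int_{-\infty}^\xi e^{img_{t_j}\zeta^\nu}d\zeta.$$
This function has no critical points. Its finite asymptotic values are the vertices of a regular $\nu$-gon centered at $y(0)$, and these vertices include $c_{j-1}$ and $c_j$; see [7, Chapter XI]. So its inverse branch at $y(0)$ is holomorphic in the open disc circumscribed about the polygon. By Cauchy's theorem, for large $W$ we may replace all but short end pieces of the path by a segment close to the base. The new path misses $\ell$. ∎

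Put $W=1+X$. A leg ending at $c_k$ contributes $e^{ilrt_j}\tau_j^\pm S_\eta(X)$ to (5.1), with $\eta=1/R_j^\pm$. By Claim 5.2 and Proposition 2.5, the weights $e^{ilrt_j}\tau_j^\pm$ of the legs that end at $c_k$ and have $R_j^\pm=R_k^+$ add up to zero.

By Claim 5.1 and the choice of $r$, each such leg has sign $+$, and $\zeta=e^{ir(t_j-t_k)}$ is a $q$-th root of unity. From $c_j=c_k$ we get $\eta_j^+=\eta_k^+$, that is, $\zeta^m=\tau_k^+/\tau_j^+$. The argument of this ratio is $0$ or $\pm\pi/\nu$, while $\zeta^m$ has odd order. So $\zeta^m=1$ and $\tau_j^+=\tau_k^+$. As $q$ is coprime to $m$, we get $\zeta=1$.

Thus all these weights equal $e^{ilrt_k}\tau_k^+\ne0$, and there is at least one of them. Their sum cannot vanish. Hence $r$ is locked. ∎

*Proof of Corollary 1.4.* By Proposition 2.1, for $B$ outside a countable set, every locked rational number gives a step of $\rho(\cdot,B)$ of positive length. The proof of Theorem 1.3 shows that these numbers are dense. So any open interval of values of $A$ either lies in a step or contains one. In both cases it contains an open interval on which $\rho(\cdot,B)$ is constant.

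Since (1.1) is strictly monotone in $A$, an irrational rotation number is taken at only one value of $A$. So every step has a rational rotation number. By the description of the level sets in the proof of Proposition 2.1, the interior points of a step are interior points of a phase-lock area. The last assertion follows. ∎

The exceptional set in Corollary 1.4 always contains $B=0$, where the equation is autonomous. Our argument varies $B$, so it does not decide whether the set contains anything else.

**Question 5.3.** Let $f$ be non-constant, and assume that $v$ is not a sinusoid. Is $\rho(\cdot,B)$ a devil's staircase for every $B\ne0$? Is every rational number locked even when $f$ is not unimodal?
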